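\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\es}{\epsilon_{\star}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Integrability of pushforward measures by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a morphism of smooth varieties over a number field.
Glazer, Hendel and Sodin proved that $\varphi$ is flat with
semi-log-canonical fibers exactly when, over local fields, it sends smooth
compactly supported measures into $L^{q}$ for all $q<\infty$. We give a
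short proof, the same for Archimedean and non-Archimedean fields. The
$k$-th moment of the density is the integral of a top form on the $k$-th
fiber power of $\varphi$, and a count of jets shows that this form has no
poles on a resolution.

We also give brief proofs of their estimates for the integrability
exponent of an analytic map, and extend their upper bound from $\CC$ to
every local field of characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the theorem of Glazer, Hendel and
Sodin \cite{GHS} which describes the morphisms whose integrability
exponent $\es$ is infinite. We begin with the notation needed to state it.

Let $F$ be a local field of characteristic $0$, and let $X$ be an
$F$-analytic manifold. Among the compactly supported measures on $X$, let
$\mathcal{M}_{c}^{\infty}(X)$ consist of those whose density in charts is
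smooth (locally constant, for non-Archimedean $F$), and let
$\mathcal{M}_{c,q}(X)$ consist of those whose density is locally in
$L^{q}$. An analytic map $\phi:X\to Y$ is \emph{locally dominant} if images
of non-empty open sets have non-empty interior. For such a map put
\[
\es(\phi;x):=\sup\left\{\epsilon\geq0\,:\,
\phi_{*}\mathcal{M}_{c}^{\infty}(U)\subseteq\mathcal{M}_{c,1+\epsilon}(Y)
\text{ for some open }U\ni x\right\}.
\]
For any analytic map, $\es(\phi)=\infty$ means that
$\phi_{*}\mathcal{M}_{c}^{\infty}(X)\subseteq\mathcal{M}_{c,q}(Y)$ for all
$1<q<\infty$.

\subsection{Main results}

\subsubsection{The condition $\es=\infty$}

Our main subject is the following theorem, whose proof is by far the
longest in \cite{GHS}.

\begin{thm}[{\cite[Theorem 1.12]{GHS}}]\label{thm:main}
For a morphism $\varphi:X\to Y$ of smooth varieties over a number field
$K$, the following conditions are equivalent:
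\begin{enumerate}
\item $\varphi$ is flat, and its fibers are semi-log-canonical.
\item $\es(\varphi_{F})=\infty$ for all local fields $F\supseteq K$.
\item $\es(\varphi_{\Q_{p}})=\infty$ for all sufficiently large primes $p$
with $\Q_{p}\supseteq K$.
\item $\es(\varphi_{\CC})=\infty$.
\end{enumerate}
\end{thm}

The proof is in \S\ref{sec:main}. The implications $(3)\Rightarrow(1)$ and
$(4)\Rightarrow(1)$ come from H\"older's inequality. For
$(1)\Rightarrow(2)$, let $g$ be the density of a pushforward measure. Then
$\int g^{k}$ is the integral of an algebraic top form $\omega$, with a
compactly supported cutoff, on the $k$-fold product
$Z=X\times_{Y}\dots\times_{Y}X$. It converges over every $F$ once $\omega$
has no poles on a resolution of $Z$. Linear algebra shows that a pole would
give a large family of jets of $Z$ above the critical values of $\varphi$,
and Condition (1) leaves no room for such a family.

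Besides textbook facts, we quote two results: Hironaka's resolution of
singularities, and the standard description of semi-log-canonical complete
intersections (Theorem \ref{thm:slc}). The latter concerns a single scheme
and involves no measures. Both are also taken as known in \cite{GHS}, and
no result of that paper is used here.

\subsubsection{Bounds on $\es$}

In \S\ref{sec:bounds}, which is independent of the rest, we treat the three
other results announced in the abstract of \cite{GHS}. For an ideal
$\mathcal{I}=\langle f_{1},\dots,f_{r}\rangle$ of analytic functions,
$\lct_{F}(\mathcal{I};x)$ is the supremum of the $s>0$ for which
$(\max_{i}|f_{i}|_{F})^{-s}$ is integrable near $x$. The Jacobian ideal
$\mathcal{J}_{\phi}$ is generated by the maximal minors of $d\phi$.

\begin{thm}[{cf.\ \cite[Theorems 1.1, 1.2 and 1.5]{GHS}}]\label{thm:bounds}
Let $\phi:X\to Y$ be a locally dominant $F$-analytic map, let $x_{0}\in X$,
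and put $\lambda=\lct_{F}(\mathcal{J}_{\phi};x_{0})$.
\begin{enumerate}
\item We have $\es(\phi;x_{0})\geq\lambda$, with equality when
$\dim X=\dim Y$.
\item If $\lambda<1$, then $\es(\phi;x_{0})\leq\lambda/(1-\lambda)$.
\item Let $Y=F$ and $\lambda_{0}=\lct_{F}(\phi-\phi(x_{0});x_{0})$. Then
$\es(\phi;x_{0})$ equals $\lambda_{0}/(1-\lambda_{0})$ if $\lambda_{0}<1$,
and is infinite otherwise.
\end{enumerate}
\end{thm}

Item (2) is proved in \cite{GHS} for $F=\CC$, and its extension to other
fields is raised there as a question.

\subsection{Relation to earlier work}

The original proof of Theorem \ref{thm:main} convolves $\varphi$ with power
maps and applies the theorems of Aizenbud--Avni \cite{AA16} and Reiser
\cite{Rei} on flat maps whose fibers have rational singularities. It then
splits into two cases. The non-Archimedean case relies on approximate
suprema of motivic functions, and the Archimedean case on preparation
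theorems for constructible functions. The second case was later sharpened
in \cite{BSV}, within the same framework. None of these tools is needed
below.

The closest work to ours is that of Aizenbud, Gourevitch, Kazhdan and Sayag
\cite{AGKS} on the Chevalley map of $\mathfrak{gl}_{n}$ in positive
characteristic. The route from jets of fibers, through fiber powers, to
$L^{q}$ bounds appears there. Assuming resolution of singularities, they
obtain $L^{q}$ for $q<k$ from the $k$-th fiber power, by means of point
counts and volume estimates which are uniform over finite extensions of the
residue field. We replace that passage from jets to integrals by Lemma
\ref{lem:poles}, which gives convergence of the $k$-th moment directly.

The statement of Lemma \ref{lem:poles} is essentially one direction of
Musta\c{t}\u{a}'s theorem on rational singularities \cite{Mus01}. We prove
it from scratch, without motivic integration. The first step is an
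infinitesimal version of the key lemma of Denef and Loeser \cite{DL99}, and
the second is close to \cite[Theorem B]{dFD14}. The use of a resolution to
show that the integral of a top form converges is as in \cite{AA16}.
Further credits are given alongside the proofs.

\subsection{Conventions}
\begin{enumerate}
\item Measures are non-negative. The absolute value $|a|_{F}$ is the factor
by which $a$ scales Haar measure, and $\|y\|_{F}=\max_{i}|y_{i}|_{F}$. Thus
$\|y\|_{F}^{-s}$ is locally integrable on $F^{m}$ for $s<m$. The measure
attached to a top form $\omega$ is $|\omega|_{F}$.
\item $\varphi_{F}$ is the map induced by $\varphi$ on $F$-points, and
$X_{y}$ is the scheme-theoretic fiber over a geometric point $y$.
\item $f\lesssim g$ means that $f\leq Cg$ for some constant $C$.
\end{enumerate}

\section{Preliminaries: jet schemes}

For $\ell\geq1$ put $R_{\ell}=\Kb[t]/(t^{\ell})$. If $V$ is a scheme of
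finite type over $\Kb$, then $V(R_{\ell})$ is the set of closed points of
the jet scheme $J_{\ell-1}(V)$, and dimensions of its subsets are taken in
this scheme. The \emph{center} of a jet $\gamma$ is $\gamma(0)\in V(\Kb)$,
and an \emph{arc} is a point of $V(\Kb[[t]])$.

Suppose that $V$ has \emph{\'etale coordinates}, that is, an \'etale map
$z:V\to\A^{N}$. Then a jet $\gamma$ with a given center is determined by
$z(\gamma)\in R_{\ell}^{N}$, which can be any vector with the right
constant term. In particular, every jet lifts to an arc. The $\ell N$
coefficients of $z(\gamma)$ are \'etale coordinates on $V(R_{\ell})$.

Let $V$ be a nowhere dense closed subscheme of a smooth variety $X$, and
take a log resolution of its ideal \cite{Hir64}. If the ideal and the
Jacobian vanish to orders $a_{E}$ and $b_{E}$ along a prime divisor $E$,
then $\lct(X,V)=\min_{E}(b_{E}+1)/a_{E}$.

\begin{thm}\label{thm:slc}
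Let $X$ be a smooth variety of pure dimension $d+m$ over an algebraically
closed field of characteristic $0$, and let $V\subseteq X$ be a non-empty
subscheme defined by $m\geq1$ equations. The following are equivalent:
\begin{enumerate}
\item[(a)] $V$ has pure dimension $d$ and is semi-log-canonical.
\item[(b)] $\dim J_{\ell-1}(V)\leq\ell d$ for all $\ell\geq1$.
\item[(c)] $V$ is nowhere dense in $X$, and $\lct(X,V)\geq m$.
\end{enumerate}
\end{thm}

The equivalence of (b) and (c) is \cite[Corollary 0.2]{Mus02}. For that of
(a) and (b), see \cite[Corollary 3.17]{EI15} and
\cite[Corollary 10.2.9]{Ish18}; the normal case is due to \cite{EM04}. Note
that (b) for $\ell=1,2$ makes $V$ a generically smooth local complete
intersection, and hence reduced.

The next lemma passes from constant jets to arbitrary ones. The scaling
argument is well known; compare \cite[\S1]{Mus01} and
\cite[Corollary 2.7]{GH}.

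\begin{lem}\label{lem:scaling}
Let $\varphi:X\to\A^{m}$ be a morphism with
$\dim X_{y}(R_{\ell})\leq\ell d$ for all $y\in\Kb^{m}$. Then every fiber of
$J_{\ell-1}(X)\to J_{\ell-1}(\A^{m})$ has dimension at most $\ell d$.
\end{lem}

\begin{proof}
Let $\delta(\gamma)$ be the local dimension at $\gamma$ of the fiber
through $\gamma$. This function is upper semicontinuous, so it suffices to
bound it at closed points. It is invariant under
$\gamma(t)\mapsto\gamma(\tau t)$ for $\tau\in\Kb^{\times}$. Specializing to
$\tau=0$ gives $\delta(\gamma)\leq\delta(\gamma_{0})$, where $\gamma_{0}$
is the constant jet at $\gamma(0)$. The fiber through $\gamma_{0}$ is
$X_{y}(R_{\ell})$ with $y=\varphi(\gamma(0))$.
\end{proof}

\section{Geometric characterization: proof of Theorem \ref{thm:main}}
\label{sec:main}

All four conditions are Zariski local on $X$ and $Y$; for (2)--(4), use a
partition of unity. They are also unchanged when $\varphi$ is composed with
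an \'etale map $Y\to\A^{m}$. Indeed, flatness is unaffected, the new fibers
are disjoint unions of the old ones, and an \'etale map is a local analytic
isomorphism on $F$-points. We may therefore assume that $Y=\A^{m}$, and
that $X$ is affine and connected, with \'etale coordinates
$x_{1},\dots,x_{n}$. Put $d=n-m$ and
$dx=dx_{1}\wedge\dots\wedge dx_{n}$. If $m=0$ all four conditions hold, so
let $m\geq1$. Clearly (2) implies (3) and (4).

\subsection{$(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$: H\"older's
inequality}

Suppose that $\es(\varphi_{F})=\infty$. Let
$\mu\in\mathcal{M}_{c}^{\infty}(X(F))$, and let $g$ be the density of
$\varphi_{*}\mu$. For $y\in F^{m}$ and $0<s<m$ we have
\begin{equation}\label{eq:holder}
\int_{X(F)}\|\varphi-y\|_{F}^{-s}\,d\mu
=\int_{F^{m}}\|v-y\|_{F}^{-s}\,g(v)\,dv<\infty,
\end{equation}
because the first factor is locally in $L^{r}$ for some $r>1$, while $g$ is
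compactly supported and lies in the dual space. (For $m=1$, compare
\cite[Lemma 3.1]{GHS}.)

Assume (3) or (4), and suppose that Condition (c) of Theorem \ref{thm:slc}
fails for a non-empty fiber $X_{y}$ with $y\in\Kb^{m}$. If $X_{y}$ contains
a component of $X_{\Kb}$, let $P$ be a point of that component. Otherwise,
a log resolution of $X_{y}\subseteq X_{\Kb}$ has a divisor $E$ with
$s:=(b_{E}+1)/a_{E}<m$, and we let $P$ be a general point of $E$. These
data are defined over a number field $L\supseteq K$, Galois over $\Q$.
Under (4), take $F=\CC$. Under (3), take $F=\Q_{p}$ for a large prime $p$
which splits completely in $L$. In both cases $\es(\varphi_{F})=\infty$,
and the embedding of $K$ in $F$ extends to $L$, so $P$ is an $F$-point.

If $X_{y}$ contains a component, then $\varphi-y$ vanishes near $P$, which
contradicts \eqref{eq:holder}. Otherwise, choose analytic coordinates $w$
at $P$ with $E=\{w_{1}=0\}$. The pullback of
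$\|\varphi-y\|_{F}^{-s}|dx|_{F}$ is comparable to
\[
|w_{1}|_{F}^{\,b_{E}-sa_{E}}\,dw=|w_{1}|_{F}^{-1}\,dw.
\]
This is not integrable near $P$, which again contradicts \eqref{eq:holder}.

Thus every non-empty fiber over $\Kb^{m}$ satisfies (c), and hence (b). By
Lemma \ref{lem:scaling}, (b) holds for the geometric fibers over non-closed
points as well. By Theorem \ref{thm:slc}, all non-empty fibers are
semi-log-canonical of dimension $n-m$. A morphism of smooth varieties with
fibers of this dimension is flat, so (1) holds. \qed

\subsection{A criterion for the absence of poles}\label{sub:poles}

In this subsection we work over $\Kb$. Let $M$ be an $r\times N$ matrix
over $\Kb[[t]]$, with $r\leq N$, and let $e<\infty$ be the least order of
its $r\times r$ minors. Its Smith normal form has diagonal entries
$t^{e_{1}},\dots,t^{e_{r}}$ with $\sum e_{i}=e$. Therefore
\begin{equation}\label{eq:smith}
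\dim_{\Kb}\ker\left(M:R_{\ell}^{N}\to R_{\ell}^{r}\right)=\ell(N-r)+e
\qquad\text{for }\ell\geq e.
\end{equation}

Let $A$ be a variety with \'etale coordinates $z_{1},\dots,z_{N}$, let
$Z\subseteq A$ be the zero scheme of a map $f:A\to\A^{c}$, and put $D=N-c$.
Let $Z^{\circ}\subseteq Z$ be an open set on which $df$ has rank $c$. It is
smooth of dimension $D$, and carries the nowhere vanishing Gelfand--Leray
form
$\omega=(dz_{1}\wedge\dots\wedge dz_{N})/(df_{1}\wedge\dots\wedge df_{c})$.
If $\Delta_{I}$ is the $c\times c$ minor of $df$ on the set of columns $I$,
then
\begin{equation}\label{eq:GL}
\Delta_{I}\cdot\omega=\pm\bigwedge_{i\notin I}dz_{i}.
\end{equation}
Finally, let $\pi:\widetilde{Z}\to Z$ be a resolution of the closure of
$Z^{\circ}$, which is an isomorphism over $Z^{\circ}$. Thus $\pi$ is
proper, $\widetilde{Z}$ is smooth, and $\pi^{-1}(Z^{\circ})$ is dense in
$\widetilde{Z}$.

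\begin{lem}\label{lem:poles}
Suppose that for every $\ell\geq1$, the jets in $Z(R_{\ell})$ centered
outside $Z^{\circ}$ form a set of dimension at most $\ell D-1$. Then
$\pi^{*}\omega$ is regular on $\widetilde{Z}$.
\end{lem}

\begin{proof}
Since $\widetilde{Z}$ is smooth, it suffices to exclude a pole along each
prime divisor $E$ disjoint from $\pi^{-1}(Z^{\circ})$. Choose $I$ for which
$e:=\ord_{E}(\Delta_{I}\circ\pi)$ is least. This number is finite, since
$df$ has rank $c$ on $Z^{\circ}$. Renumber the coordinates so that
$I=\{D+1,\dots,N\}$, and put
$a:=\ord_{E}\pi^{*}(dz_{1}\wedge\dots\wedge dz_{D})$. By \eqref{eq:GL}, $a$
is finite and $\ord_{E}\pi^{*}\omega=a-e$. We must show that $a\geq e$.

Shrink $\widetilde{Z}$ around the generic point of $E$, so that it has
\'etale coordinates $w_{1},\dots,w_{D}$ with $E=\{w_{1}=0\}$, the maximal
minors of $df$ pull back to generators of $\langle w_{1}^{e}\rangle$, and
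the determinant of
\[
T:=\left(\partial(z_{i}\circ\pi)/\partial w_{j}\right)_{1\leq i,j\leq D}
\]
is a unit times $w_{1}^{a}$. Fix $\ell>\max(a,e,1)$ and set
\[
S:=\{\gamma\in\widetilde{Z}(R_{\ell})\,:\,\ord_{t}w_{1}(\gamma)=1\}.
\]
This set is smooth of dimension $\ell D-1$. Lift each $\gamma\in S$ to an
arc $\widehat{\gamma}$ on $\widetilde{Z}$.

\emph{Step 1: the image of $S$.} Consider the map
$\widetilde{Z}(R_{\ell})\to R_{\ell}^{D}$ induced by
$(z_{1},\dots,z_{D})\circ\pi$. By Taylor's formula, its differential at
$\gamma\in S$ is the matrix $T(\widehat{\gamma})$ acting on $R_{\ell}^{D}$.
The determinant of this matrix has order $a$, so its kernel has dimension
$a$ by \eqref{eq:smith}. The differential therefore has rank at least
$\ell D-1-a$ on every tangent space of $S$. Since the map factors through
$\pi$, the constructible set $\pi(S)\subseteq Z(R_{\ell})$ satisfies
\[
\dim\pi(S)\geq\ell D-1-a.
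\]

\emph{Step 2: lifting to level $2\ell$.} Let $\gamma\in S$, and let
$\zeta=\pi(\widehat{\gamma})$, an arc on $Z$. The lifts of $\pi(\gamma)$ to
$A(R_{2\ell})$ have coordinates $z(\zeta)+t^{\ell}u$, with
$u\in R_{\ell}^{N}$. As $f(\zeta)=0$, the value of $f$ on such a lift is
$t^{\ell}\,df(\zeta)u$ modulo $t^{2\ell}$. So the lift belongs to
$Z(R_{2\ell})$ exactly when $df(\zeta)u=0$ in $R_{\ell}^{c}$. The maximal
minors of $df(\zeta)$ have least order $e$. By \eqref{eq:smith}, the fiber
of $Z(R_{2\ell})\to Z(R_{\ell})$ over each point of $\pi(S)$ has dimension
$\ell D+e$.

All the jets in these fibers are centered in $\pi(E)$, and hence outside
$Z^{\circ}$. The hypothesis at level $2\ell$ now gives
\[
(\ell D-1-a)+(\ell D+e)\leq2\ell D-1,
\]
that is, $e\leq a$.
\end{proof}

\subsection{$(1)\Rightarrow(2)$: moments of the density}

Assume (1), and fix an integer $k\geq2$. By generic smoothness, $\varphi$
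is smooth over a dense open set $U\subseteq\A^{m}$. We apply
\S\ref{sub:poles} to $A=X^{k}\times\A^{m}$ and
\[
f(x^{(1)},\dots,x^{(k)},y)
=\left(\varphi(x^{(1)})-y,\dots,\varphi(x^{(k)})-y\right).
\]
Then $Z$ is the $k$-th fiber power of $\varphi$, and $D=kd+m$. Let
$Z^{\circ}$ be the part of $Z$ where $y\in U$; there $df$ has full rank. By
\cite{Hir64}, the resolution $\pi$ can be chosen over $K$.

A point of $Z(R_{\ell})$ consists of a jet of $\A^{m}$ together with $k$
lifts of it to $X$. The jets of $\A^{m}$ centered outside $U$ form a set of
dimension at most $\ell m-1$. By Theorem \ref{thm:slc} and Lemma
\ref{lem:scaling}, the lifts of any one jet form a set of dimension at most
$\ell d$. The jets of $Z$ centered outside $Z^{\circ}$ therefore form a set
of dimension at most
\[
(\ell m-1)+k\ell d=\ell D-1.
\]
By Lemma \ref{lem:poles}, $\pi^{*}\omega$ is regular over $\Kb$, and hence
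over $K$.

Now let $F\supseteq K$ be any local field, and let
$\mu=\chi\,|dx|_{F}\in\mathcal{M}_{c}^{\infty}(X(F))$. Since $\varphi$ is
flat, $\varphi^{-1}(U)$ is Zariski dense in $X$, so its complement is
$\mu$-null. Over $U$ the map $\varphi$ is a submersion. Writing
$\eta=dx/(d\varphi_{1}\wedge\dots\wedge d\varphi_{m})$ for the relative top
form, we see that $\varphi_{*}\mu$ has density
\[
g(y)=\int_{X_{y}(F)}\chi\,|\eta|_{F},\qquad y\in U(F).
\]
On $Z^{\circ}$ we have
$\omega=\pm\,\eta^{(1)}\wedge\dots\wedge\eta^{(k)}\wedge dy$, where
$\eta^{(i)}$ is $\eta$ in the variable $x^{(i)}$ and
$dy=dy_{1}\wedge\dots\wedge dy_{m}$. Indeed, wedging the right-hand side
with all the $df_{j}$ gives
$\pm\,dx^{(1)}\wedge\dots\wedge dx^{(k)}\wedge dy$. Put
$\chi_{k}=\prod_{i}\chi(x^{(i)})$, a continuous function with compact
support on $Z(F)$. By Fubini's theorem,
\[
\int_{F^{m}}g(y)^{k}\,dy
=\int_{Z^{\circ}(F)}\chi_{k}\,|\omega|_{F}
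\leq\int_{\widetilde{Z}(F)}(\chi_{k}\circ\pi)\,|\pi^{*}\omega|_{F}.
\]
The last integral is finite, because $\pi$ is proper and $\pi^{*}\omega$ is
regular. Since $k$ is arbitrary and $g$ has compact support, $g\in L^{q}$
for every $1<q<\infty$. This proves Theorem \ref{thm:main}. \qed

\section{Bounds for analytic maps: proof of Theorem \ref{thm:bounds}}
\label{sec:bounds}

We work in charts, with $X\subseteq F^{n}$ open and $Y=F^{m}$. Let $M_{I}$
be the $m\times m$ minors of $d\phi$, and put $J=\max_{I}|M_{I}|_{F}$. By
local dominance, $J>0$ almost everywhere. For a small compact ball $B$
around $x_{0}$, write $\phi_{*}(1_{B}\,dx)=g\,dy$. Then $\es(\phi;x_{0})$
is the supremum of the $\epsilon$ such that $g\in L^{1+\epsilon}$ for some
$B$, and $\lambda$ is the supremum of the $s$ such that
$J^{-s}\in L^{1}(B)$ for some $B$.

By Cramer's rule, $J(x)$ is comparable to the volume of the image of the
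unit ball under $d_{x}\phi$. Restriction of scalars thus changes $J$ by a
bounded factor only, and in Items (1) and (2) we may take $F=\R$ or
$F=\Q_{p}$. Over these fields we use (globally) subanalytic sets and maps.
They are closed under first-order definitions, and have the following
properties (see \cite[(3.2), (3.6), (3.29)]{DvdD88} for $\Q_{p}$, and
\cite{vdDM96} for $\R$):
\begin{enumerate}
\item[(i)] the discrete fibers of a subanalytic map are finite, of bounded
size;
\item[(ii)] a subanalytic surjection has a subanalytic section;
\item[(iii)] a subanalytic map on $S\subseteq F^{r}$ is analytic on an open
subanalytic set of full measure in $S$.
\end{enumerate}
Let $u:S\to F^{r}$ be subanalytic, with $S\subseteq F^{r}$. Apply (i) on
the open set where $u$ is analytic with non-zero Jacobian. The change of
variables formula then gives
\begin{equation}\label{eq:area}
\int_{S}(h\circ u)\,|\Jac u|_{F}\lesssim\int_{F^{r}}h,
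\end{equation}
uniformly in Borel functions $h\geq0$.

\subsection{The lower bound}

This is the argument of \cite[\S4]{GHS} in dual form. Apply
\eqref{eq:area} to the maps $u=(\phi,(x_{i})_{i\notin I})$ on $B$, whose
Jacobians are $\pm M_{I}$. Their last $n-m$ components are bounded, so
summing over $I$ gives $\int_{B}(h\circ\phi)J\lesssim\int_{F^{m}}h$ for all
$h\geq0$ on $F^{m}$. If $s>0$ and $J^{-s}\in L^{1}(B)$, H\"older's
inequality yields
\[
\int_{F^{m}}hg=\int_{B}h\circ\phi
\leq\left(\int_{B}(h\circ\phi)^{1+\frac{1}{s}}J\right)^{\frac{s}{1+s}}
\left(\int_{B}J^{-s}\right)^{\frac{1}{1+s}}
\lesssim\|h\|_{1+\frac{1}{s}}.
\]
Hence $g\in L^{1+s}$. If $n=m$, then $g\circ\phi\geq1/J$ almost everywhere
on $B$, so that $\int g^{1+s}=\int_{B}(g\circ\phi)^{s}\geq\int_{B}J^{-s}$.
This proves Item (1). \qed

\subsection{The upper bound}

We use a section of $\phi$, an idea from Yomdin's quantitative Sard theory
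(see \cite{YC04}). The points $x\in B$ which minimize $J$ on the compact
set $B\cap\phi^{-1}(\phi(x))$ form a subanalytic set, which maps onto
$\phi(B)$. By (ii), this map has a subanalytic section
$\sigma:\phi(B)\to B$. Put $\rho=1/(J\circ\sigma)$, so that
$1/J\leq\rho\circ\phi$ on $B$.

Let $\sigma_{I}=(\sigma_{i})_{i\in I}$. Differentiating
$\phi\circ\sigma=\mathrm{id}$ and using the Cauchy--Binet formula, we get
almost everywhere
\[
1=\sum_{I}(M_{I}\circ\sigma)\Jac\sigma_{I},
\qquad\text{and hence}\qquad
\rho\leq\sum_{I}|\Jac\sigma_{I}|_{F}.
\]
Each $\sigma_{I}$ has bounded image, so \eqref{eq:area} shows that
$\rho\in L^{1}(\phi(B))$. If $g\in L^{1+\epsilon}$ with $\epsilon>0$, and
$s=\epsilon/(1+\epsilon)$, then
\[
\int_{B}J^{-s}\leq\int_{\phi(B)}\rho^{s}g
\leq\|\rho\|_{1}^{s}\,\|g\|_{1+\epsilon}<\infty.
\]
Thus $\epsilon/(1+\epsilon)\leq\lambda$, which proves Item (2). \qed

\subsection{A one-dimensional target}

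Here $F$ is arbitrary again, and we may assume that $\phi(x_{0})=0$. If
$g\in L^{1+\epsilon}$, then
$\int_{B}|\phi|_{F}^{-s}=\int|y|_{F}^{-s}g(y)\,dy$ is finite for
$s<\epsilon/(1+\epsilon)$, by H\"older's inequality. Hence
$\epsilon/(1+\epsilon)\leq\lambda_{0}$.

Conversely, let $0<s<\min(\lambda_{0},1)$, and write
$d^{\times}z=dz/|z|_{F}$. As in \cite[\S3]{GHS}, take an embedded
resolution of $\phi$ (\cite{Hir64}, \cite[Theorem 2.2]{DvdD88}). For small
$B$, the preimage of $B$ is covered by finitely many polydiscs centered
above $x_{0}$. On each of them $\phi$ becomes a constant times
$\prod z_{i}^{a_{i}}$, with some $a_{i}>0$, and $|\phi|_{F}^{-s}dx$ becomes
comparable to $\prod|z_{i}|_{F}^{\beta_{i}}d^{\times}z_{i}$. All the
$\beta_{i}$ are positive, since $s<\lambda_{0}$.

The image of this product measure under the monomial is the convolution, on
the group $F^{\times}$, of the images of its factors under
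$z_{i}\mapsto z_{i}^{a_{i}}$. These images are finite measures, and those
with $a_{i}>0$ have bounded density with respect to $d^{\times}y$. The
convolution therefore has bounded density too. It follows that
$|y|_{F}^{-s}g(y)\lesssim|y|_{F}^{-1}$, so $g\in L^{1+\epsilon}$ whenever
$\epsilon<s/(1-s)$. Letting $s$ tend to $\min(\lambda_{0},1)$ proves Item
(3). \qed

\end{document}
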